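\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
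\DeclareMathOperator{\Var}{Var}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Central limit theorems for local measurements\\ of linear SPDEs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatially varying diffusivity of a linear stochastic partial differential equation (SPDE) can be estimated at rate $\delta$ from a measurement of spatial resolution $\delta$. We give short proofs of the two central limit theorems of Altmeyer and Rei\ss{} that establish this. Their analysis of heat kernels on growing domains is replaced by an $H^{-1}$ energy estimate on the original domain. The proofs are the same in all dimensions and show that the additional hypotheses in dimension one are unnecessary. For the augmented MLE the hypothesis on the initial value is removed as well.
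\end{abstract}

\section{Introduction}

Local measurements allow for inference on the coefficients of an SPDE without any knowledge of the spectrum of its differential operator. This observation scheme and its two basic central limit theorems (CLTs) are due to \citet{AR}. The theorems are easy to state, but their proofs occupy a long technical appendix. Our aim is to derive both from elementary energy estimates.

The equation in question is
\[
dX(t)=AX(t)\,dt+B\,dW(t),\qquad Az=\dv(\theta\nabla z)+a\cdot\nabla z+bz,
\]
on a bounded domain $\Lambda\subset\R^d$ with Dirichlet boundary conditions. The solution is tested against a kernel $K_\delta$, concentrated at scale $\delta$ around a point $x_0$, and is observed during a fixed time interval $[0,T]$. From this the \emph{proxy MLE} for $\theta(x_0)$ is computed. The \emph{augmented MLE} uses in addition the test function $\Delta K_\delta$. By Theorems 5.3 and 5.9 of \cite{AR} both estimators are asymptotically normal at rate $\delta$, with explicit bias and variance.

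We prove these results as Theorems \ref{thm:A} and \ref{thm:P}, under weaker hypotheses. It suffices that $\theta,a$ are $C^1$ and that $b$ is bounded. For $d=1$ neither extra smoothness of $\theta$ nor a vanishing integral of the kernel is needed. The augmented MLE admits every initial value in $L^2(\Lambda)$. The minimax lower bound of \cite{AR} is a separate result and is not revisited here.

The proof starts from the inequality
\begin{equation}\label{eq:intro}
\int_0^T\norm{S^*(t)z}_{L^2(\Lambda)}^2\,dt\le C\norm{z}_{H^{-1}(\Lambda)}^2
\end{equation}
for the semigroup generated by $A^*$. It concerns one fixed operator, so there is no uniformity in $\delta$ to check. It is also the right estimate for the problem: up to a negligible term, both test functions in the error of the augmented MLE are divergences of localised vector fields, and these are bounded in $H^{-1}(\Lambda)$. Together with Duhamel's formula, \eqref{eq:intro} shows that their rescaled orbits converge to the heat flow on $\R^d$, in $L^2$ over the whole time axis at once. The measurements are moving averages of white noise with these orbits as kernels. A single law of large numbers then gives the limits of the observed Fisher information and of the bias. The proxy MLE needs only one more energy identity and Lyapunov's CLT.

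In comparison, \cite{AR} obtains convergence of the orbits at fixed times and then needs integrable majorants, which depend on the dimension. This involves the Feynman--Kac formula, Gaussian bounds for transition densities, weak convergence of diffusions, resolvent estimates on growing domains and the Paley--Wiener theorem. Wick's formula up to order eight and the fourth moment theorem follow. None of these is used below, and neither is any result of \cite{AR}. We do take from there the estimators, the rescaling, the error decomposition, the concluding martingale and delta method arguments, and the idea of comparing $\theta(x_0)\Delta K_\delta$ with $A^*K_\delta$.

Let us relate this to later work. For constant diffusivity in one dimension, \citet{ABJR} give a proof without the Feynman--Kac formula. Constant diffusivity is also the setting of \citet{ACP} for semilinear equations and of \citet{JR} for multiplicative noise. \citet{ATW} treat constant lower order coefficients and multiple measurements, again by the Feynman--Kac formula. Closest to our approach are two papers on the self-adjoint case $a=b=0$ with white noise. \citet{RST} compute moments for a piecewise constant diffusivity by spectral calculus, of which \eqref{eq:intro} is a direct consequence in that case. \citet{PR} prove quantitative Trotter--Kato approximations for the rescaled semigroups. Our tools are themselves classical: energy estimates belong to the variational theory of parabolic equations (\citet{LM}), convergence via stability and consistency is the principle behind the Trotter--Kato theorem (\citet{IK}), and truncating a moving average is standard for time series (\citet{BD}). What we contribute is the observation that the entire problem is continuous in $H^{-1}$, and the resulting proofs.

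Section \ref{sec:model} fixes the model, Section \ref{sec:scaling} describes its behaviour under rescaling and Section \ref{sec:est} recalls the estimators. The CLTs are stated and deduced in Section \ref{sec:main}. The remaining proofs are in the Appendix.

\section{The model}\label{sec:model}

\subsection{Notation}

Throughout, $\Lambda\subset\R^d$ is open and bounded with $C^2$-boundary, $d\ge1$, and $T>0$ is fixed. After a translation, $x_0=0\in\Lambda$. Functions on $\Lambda$ are extended by zero, and $\norm{\cdot}$, $\ip{\cdot}{\cdot}$ refer to $L^2(\R^d)$, also for vector fields. Limits are taken as $\delta\to0$. Constants in $\lesssim$ depend neither on $\delta$ nor on time variables.

Let $\theta\in C^1(\overline\Lambda)$ be strictly positive, $a\in C^1(\overline\Lambda;\R^d)$ and $b\in L^\infty(\Lambda)$, and put $\theta_0=\theta(0)$. The operator $A$ and its adjoint
\[
A^*z=\dv(\theta\nabla z-az)+bz
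\]
have the domain $\cD=H^2(\Lambda)\cap H_0^1(\Lambda)$ and generate analytic semigroups $S(t)$ and $S^*(t)$ on $L^2(\Lambda)$, see \citet[Chapters 2 and 3]{Lun}. In particular, for $z\in L^2(\Lambda)$ the orbit $t\mapsto S^*(t)z$ is smooth on $(0,T]$ with values in $\cD$, and
\begin{equation}\label{eq:analytic}
\norm{S^*(t)z}+t\norm{A^*S^*(t)z}\lesssim\norm z,\qquad 0<t\le T.
\end{equation}
We write $e^{s\Delta}$ for the heat semigroup on $\R^d$. The space $H^{-1}(\Lambda)$ is equipped with the norm
\[
\norm z_{-1}=\sup\{\ip z\phi:\ \phi\in C_c^\infty(\Lambda),\ \norm{\theta^{1/2}\nabla\phi}\le1\}.
\]
For a vector field $F$ and a function $h$, Poincar\'e's inequality gives
\begin{equation}\label{eq:div}
\norm{\dv F+h}_{-1}\lesssim\norm F+\norm h.
\end{equation}

\subsection{The SPDE model}

Let $W$ be a cylindrical Brownian motion on $L^2(\Lambda)$, let $B$ be a bounded operator on $L^2(\Lambda)$ and let $X_0\in L^2(\Lambda)$ be deterministic. As in \cite{AR}, the solution of the SPDE is understood as the Gaussian process
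\[
\ip{X(t)}z=\ip{S(t)X_0}z+\ip{\tilde X(t)}z,\qquad
\ip{\tilde X(t)}z=\int_0^t\ip{B^*S^*(t-s)z}{dW(s)},
\]
indexed by $t\in[0,T]$ and $z\in L^2(\Lambda)$. It is mean square continuous in $t$, and we use progressively measurable versions. For $z\in\cD$, insert $S^*(t-s)z=z+\int_s^tS^*(r-s)A^*z\,dr$ and apply the stochastic Fubini theorem to obtain
\begin{equation}\label{eq:weak}
d\ip{X(t)}z=\ip{X(t)}{A^*z}\,dt+d\ip{W(t)}{B^*z}.
\end{equation}

\subsection{Local observations}

Define unitary operators $U_\delta$ on $L^2(\R^d)$ by
\[
U_\delta z=z_\delta=\delta^{-d/2}z(\delta^{-1}\cdot).
\]
Since $z_\delta$ concentrates at the origin, it converges weakly to zero for every $z\in L^2(\R^d)$. The kernel $K\in H^2(\R^d)$ has compact support, and $\delta$ is so small that $K_\delta$ is supported in $\Lambda$. The measurements are
\[
X_\delta(t)=\ip{X(t)}{K_\delta},\qquad X_\delta^\Delta(t)=\ip{X(t)}{\Delta K_\delta},\qquad 0\le t\le T.
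\]
Here and below, localisation is carried out before differentiation, so $\Delta K_\delta=\delta^{-2}(\Delta K)_\delta$.

\section{Scaling assumptions}\label{sec:scaling}

\subsection{Rescaled test functions}

All test functions that we need are of the following type.

\begin{defn}
Let $f=\dv F$ with $F\in L^2(\R^d;\R^d)$. A family $z^{(\delta)}\in L^2(\Lambda)$ has \emph{profile} $f$ if $\norm{z^{(\delta)}-\dv F_\delta}_{-1}\to0$.
\end{defn}

\begin{lem}\label{lem:profiles}
Let $z\in H^2(\R^d)$ have compact support. Then $p_z^{(\delta)}=\delta\Delta z_\delta$ has profile $\Delta z$, and $q_z^{(\delta)}=(A^*-\theta_0\Delta)z_\delta$ has profile
\begin{equation}\label{eq:beta}
\beta_z=\dv\big((\nabla\theta(0)\cdot x)\nabla z-a(0)z\big)
=\Delta\big((\nabla\theta(0)\cdot x)z\big)-(\nabla\theta(0)+a(0))\cdot\nabla z.
\end{equation}
\end{lem}

\begin{proof}
We have $p_z^{(\delta)}=\dv U_\delta\nabla z$ and
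\[
q_z^{(\delta)}=\dv U_\delta\Big(\frac{\theta(\delta\cdot)-\theta_0}\delta\nabla z-a(\delta\cdot)z\Big)+bz_\delta.
\]
The field in brackets converges in $L^2$ to $(\nabla\theta(0)\cdot x)\nabla z-a(0)z$, so \eqref{eq:div} applies to the difference. The last term tends weakly to zero in $L^2(\Lambda)$, hence strongly in $H^{-1}(\Lambda)$ by Rellich's theorem.
\end{proof}

\subsection{Scaling of $B$}

Put $B_\delta^*=U_\delta^{-1}B^*\one_\Lambda U_\delta$. These operators on $L^2(\R^d)$ have norm at most $\norm B$.

\begin{assumption}\label{ass:B}
The operators $B_\delta^*$ converge strongly to a bounded operator $B_0^*$. With
\[
\Psi(f,f')=\int_0^\infty\ip{B_0^*e^{s\Delta}f}{B_0^*e^{s\Delta}f'}\,ds,
\]
we have $\norm{B_0^*K}>0$ and $\Psi(\Delta K,\Delta K)>0$.
\end{assumption}

This holds under Assumption 3.2 of \cite{AR}. Indeed, that assumption gives $B_\delta^*z\to B_0^*z$ for compactly supported $z$, which suffices by the norm bound. By \eqref{eq:plancherel} below, $\Psi$ is finite on all pairs of profiles.

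\begin{example}\label{ex:mult}
Let $B=M_\sigma$ be multiplication by a continuous function $\sigma$ on $\R^d$ with $\sigma_0=\sigma(0)\neq0$. Then $B_0^*=\sigma_0I$. For $z\in H^2(\R^d)$ with compact support, $\int_0^\infty e^{2s\Delta}\Delta z\,ds=-z/2$ gives $\Psi(\Delta z,f)=-\sigma_0^2\ip zf/2$. Integrating by parts and using $\int z\nabla z\,dx=0$, we find
\begin{equation}\label{eq:Psimult}
\Psi(\Delta z,\Delta z)=\frac{\sigma_0^2}2\norm{\nabla z}^2,\qquad
\Psi(\Delta z,\beta_z)=\frac{\sigma_0^2}2m_z(\theta),
\end{equation}
where $m_z(\rho)=\int_{\R^d}(\nabla\rho(0)\cdot x)|\nabla z(x)|^2dx$ for a function $\rho$ that is $C^1$ near the origin. In particular, Assumption \ref{ass:B} holds for $K\ne0$.
\end{example}

\subsection{Convergence to the heat flow}

Let $\cH=L^2([0,\infty);L^2(\R^d))$ and $\tau=T\delta^{-2}$. The rescaled orbit of $z\in L^2(\Lambda)$ and the heat flow of $f=\dv F$ are
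\[
(G_\delta z)(s)=\delta\,U_\delta^{-1}S^*(\delta^2s)z\,\one_{\{s\le\tau\}},\qquad u_f(s)=e^{\theta_0s\Delta}f.
\]
A substitution and Plancherel's theorem, respectively, show
\begin{equation}\label{eq:plancherel}
\norm{G_\delta z}_\cH^2=\int_0^T\norm{S^*(t)z}^2dt,\qquad
\norm{u_f}_\cH^2\le\frac{\norm F^2}{2\theta_0}.
\end{equation}
The next result is the analytic core of the paper. Its proof is in Appendix \ref{app:analysis}.

\begin{prop}\label{prop:orbit}
If $z^{(\delta)}$ has profile $f$, then $G_\delta z^{(\delta)}\to u_f$ in $\cH$.
\end{prop}

Since $\norm{B_\delta^*}\le\norm B$, dominated convergence then gives under Assumption \ref{ass:B}
\begin{equation}\label{eq:kernelconv}
B_\delta^*G_\delta z^{(\delta)}\to B_0^*u_f\quad\text{in }\cH.
\end{equation}
To see the relevance for the SPDE, enlarge the probability space and extend $W$ to a cylindrical Brownian motion on $L^2(\R^d)$. Then $W_\delta(s)=\delta^{-1}U_\delta^{-1}W(\delta^2s)$ is again a cylindrical Brownian motion, and
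\begin{equation}\label{eq:MA}
\ip{\tilde X(\delta^2t)}z=\int_0^t\ip{(B_\delta^*G_\delta z)(t-s)}{dW_\delta(s)},\qquad 0\le t\le\tau.
\end{equation}
Thus we observe moving averages with convergent kernels over the growing time span $\tau$.

\subsection{The initial condition}

\begin{lem}\label{lem:X0}
If $z^{(\delta)}$ has a profile, then $\int_0^T\ip{S(t)X_0}{z^{(\delta)}}^2dt\to0$ for every $X_0\in L^2(\Lambda)$.
\end{lem}

\begin{proof}
The integral equals $\int_0^\infty\ip{X_0}{U_\delta(G_\delta z^{(\delta)})(s)}^2ds$. By Proposition \ref{prop:orbit} we may replace $G_\delta z^{(\delta)}$ by its limit $u_f$. The integrand then tends to zero, because $U_\delta u_f(s)\to0$ weakly, and it is dominated by $\norm{X_0}^2\norm{u_f(s)}^2$.
\end{proof}

\section{The two estimation methods}\label{sec:est}

\subsection{Construction}

The augmented MLE of $\theta_0$ is
\[
\hat\theta_\delta^A=\frac{\int_0^TX_\delta^\Delta(t)\,dX_\delta(t)}{\int_0^TX_\delta^\Delta(t)^2\,dt}.
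\]
If $K=\Delta\tilde K$ for a compactly supported $\tilde K$, the proxy MLE is
\[
\hat\theta_\delta^P=\frac{\norm{\nabla\tilde K}^2}{2\norm K^2}\,\frac{\langle X_\delta\rangle_T}{\cI_\delta^P},\qquad
\cI_\delta^P=\delta^{-2}\int_0^TX_\delta(t)^2dt,
\]
with the quadratic variation $\langle X_\delta\rangle_T=T\norm{B^*K_\delta}^2$. Their derivation from a likelihood is explained in \cite[Section 4.1]{AR}.

\subsection{Basic error decomposition}

Both errors can be expressed through the bilinear form
\[
Q(z,z')=\int_0^T\ip{X(t)}z\ip{X(t)}{z'}\,dt.
\]

\paragraph*{Augmented MLE.}
Write $p=p_K^{(\delta)}$ and $q=q_K^{(\delta)}$. Then $\delta X_\delta^\Delta(t)=\ip{X(t)}p$ and $A^*K_\delta=\theta_0\Delta K_\delta+q$, so \eqref{eq:weak} yields
\begin{equation}\label{eq:decA}
\delta^{-1}(\hat\theta_\delta^A-\theta_0)=\frac{M_\delta+Q(p,q)}{Q(p,p)},\qquad
M_\delta=\int_0^T\ip{X(t)}p\,d\ip{W(t)}{B^*K_\delta}.
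\end{equation}

\paragraph*{Proxy MLE.}
Write $\tilde q=q_{\tilde K}^{(\delta)}$ and note $p_{\tilde K}^{(\delta)}=\delta^{-1}K_\delta$. The test function
\begin{equation}\label{eq:y}
y=\delta A^*\tilde K_\delta=\theta_0\delta^{-1}K_\delta+\delta\tilde q
\end{equation}
has profile $\theta_0K$ by Lemma \ref{lem:profiles}, and
\begin{equation}\label{eq:decP}
\theta_0^2\,\cI_\delta^P=Q(y,y)-2\delta Q(y,\tilde q)+\delta^2Q(\tilde q,\tilde q).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Results for the augmented MLE}

One law of large numbers covers the Fisher information and the bias. It is proved in Appendix \ref{app:main}.

\begin{prop}\label{prop:LLN}
Grant Assumption \ref{ass:B}. If $z_1^{(\delta)}$ and $z_2^{(\delta)}$ have profiles $f_1$ and $f_2$, then
\[
Q(z_1^{(\delta)},z_2^{(\delta)})\to T\theta_0^{-1}\Psi(f_1,f_2)\quad\text{in }L^1(\PP).
\]
\end{prop}

\begin{thm}\label{thm:A}
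Grant Assumption \ref{ass:B}. For every $d\ge1$ and every $X_0\in L^2(\Lambda)$,
\[
\delta^{-1}(\hat\theta_\delta^A-\theta_0)\xrightarrow{d}N(\mu^A,\theta_0\Sigma^A),\qquad
\mu^A=\frac{\Psi(\Delta K,\beta_K)}{\Psi(\Delta K,\Delta K)},\quad
\Sigma^A=\frac{\norm{B_0^*K}^2}{T\,\Psi(\Delta K,\Delta K)},
\]
with $\beta_K$ from \eqref{eq:beta}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:profiles} and Proposition \ref{prop:LLN}, in probability
\[
Q(p,p)\to I:=T\theta_0^{-1}\Psi(\Delta K,\Delta K)>0,\qquad Q(p,q)\to I\mu^A.
\]
The quadratic variation of $M_\delta$ is $\norm{B_\delta^*K}^2Q(p,p)$ and tends to $\norm{B_0^*K}^2I$. It\^o integrals whose quadratic variations converge in probability to a constant $v>0$ converge in distribution to $N(0,v)$, see \citet[Theorem 1.19]{Kut}. Hence $M_\delta\xrightarrow{d}N(0,\norm{B_0^*K}^2I)$, and Slutsky's lemma applied to \eqref{eq:decA} gives the claim.
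\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item For $B=M_\sigma$ as in Example \ref{ex:mult} we get $\mu^A=m_K(\theta)/\norm{\nabla K}^2$ and $\Sigma^A=2\norm K^2/(T\norm{\nabla K}^2)$.
\item The statement of Proposition 5.2 in the arXiv version of \cite{AR} has $\nabla\theta(0)-a(0)$ where the last expression in \eqref{eq:beta} has $\nabla\theta(0)+a(0)$. This is a misprint: its proof identifies $\beta$ with the function $v$ of Lemma A.5 there, which agrees with \eqref{eq:beta}. The sign does not affect $\mu^A$ when $B_0^*$ is a multiple of the identity.
\item The conditions for $d=1$ in \cite{AR} compensate for the slow decay $s^{-d/4}$ of the heat flow from $L^1$ to $L^2$. They become unnecessary once it is used that $\beta_K$ is a divergence, because \eqref{eq:intro} and \eqref{eq:plancherel} hold in every dimension.
\end{enumerate}
\end{remarks}

\subsection{Results for the proxy MLE}

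The following is implied by Assumption 5.7 of \cite{AR}.

\begin{assumption}\label{ass:P}
We have $K=\Delta\tilde K\neq0$ for some $\tilde K\in H^4(\R^d)$ with compact support, $B=M_\sigma$ for some $\sigma\in C^1(\R^d)$ with $\sigma_0=\sigma(0)\ne0$, and $\int_0^T\ip{S(t)X_0}{K_\delta}^2dt=o(\delta^3)$.
\end{assumption}

With $m_{\tilde K}$ from Example \ref{ex:mult} set
\begin{align*}
C_{T,K}&=\frac T2\sigma_0^2\norm{\nabla\tilde K}^2,&
\Sigma^P&=\frac4{T\norm{\nabla\tilde K}^4}\int_0^\infty\norm{\nabla e^{(s/2)\Delta}\tilde K}^4ds,\\
\mu_1^P&=-\frac{\theta_0^2\,m_{\tilde K}(\sigma^2/\theta)}{\sigma_0^2\norm{\nabla\tilde K}^2},&
\mu_2^P&=\frac{\theta_0}{\sigma_0^2\norm K^2}\int_{\R^d}(\nabla\sigma^2(0)\cdot x)K(x)^2dx.
\end{align*}
The CLT for the denominator is again proved in Appendix \ref{app:main}.

\begin{prop}\label{prop:IP}
Under Assumption \ref{ass:P},
\[
\delta^{-1}(\cI_\delta^P-\theta_0^{-1}C_{T,K})\xrightarrow{d}N\big(-\theta_0^{-2}C_{T,K}\mu_1^P,\ \theta_0^{-3}C_{T,K}^2\Sigma^P\big).
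\]
\end{prop}

\begin{thm}\label{thm:P}
Grant Assumption \ref{ass:P}. For every $d\ge1$,
\[
\delta^{-1}(\hat\theta_\delta^P-\theta_0)\xrightarrow{d}N(\mu_1^P+\mu_2^P,\theta_0\Sigma^P).
\]
\end{thm}

\begin{proof}
The estimator factorises as
\[
\hat\theta_\delta^P=\frac{\norm{\sigma(\delta\cdot)K}^2}{\sigma_0^2\norm K^2}\cdot\frac{C_{T,K}}{\cI_\delta^P}.
\]
The first factor is $1+\delta\mu_2^P/\theta_0+o(\delta)$ by Taylor expansion. For the second, Proposition \ref{prop:IP} and the delta method give $\delta^{-1}(C_{T,K}/\cI_\delta^P-\theta_0)\xrightarrow{d}N(\mu_1^P,\theta_0\Sigma^P)$. Slutsky's lemma completes the proof.
\end{proof}

\appendix
\section{Proofs}

We first deduce the two propositions of Section \ref{sec:main}. The tools follow in Sections \ref{app:analysis} and \ref{app:quadratic}, which do not rely on Section \ref{app:main}. Theorem \ref{thm:A} requires only Lemma \ref{lem:energy}(i), Proposition \ref{prop:orbit} and Lemma \ref{lem:MA} from there.

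\subsection{Proofs for Section \ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition \ref{prop:LLN}]
By \eqref{eq:MA}, \eqref{eq:kernelconv} and Lemma \ref{lem:MA} below,
\[
\int_0^T\ip{\tilde X(t)}{z_1^{(\delta)}}\ip{\tilde X(t)}{z_2^{(\delta)}}\,dt
\to T\ip{B_0^*u_{f_1}}{B_0^*u_{f_2}}_\cH=T\theta_0^{-1}\Psi(f_1,f_2)
\]
in $L^1(\PP)$. In particular, each $\ip{\tilde X}{z_i^{(\delta)}}$ is bounded in $L^2(\Omega\times[0,T])$. The terms of $Q$ involving $X_0$ therefore vanish in the limit by Lemma \ref{lem:X0} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IP}]
Abbreviate $m=m_{\tilde K}$. Applying Proposition \ref{prop:LLN} and \eqref{eq:Psimult} to the last two terms in \eqref{eq:decP} gives
\[
\theta_0^2\,\cI_\delta^P=Q(y,y)-\delta T\sigma_0^2m(\theta)+o_\PP(\delta).
\]
Split $\ip{X(t)}y=Y(t)+h(t)$ with $Y(t)=\ip{\tilde X(t)}y$ and $h(t)=\ip{S(t)X_0}y$. By \eqref{eq:y}, Assumption \ref{ass:P} and Lemma \ref{lem:X0} we have $\int_0^Th^2dt=o(\delta)$. Lemma \ref{lem:fluct}(i) then shows $\Var(\int_0^ThY\,dt)=o(\delta^{5/2})$. Consequently, $Q(y,y)=\int_0^TY^2dt+o_\PP(\delta)$.

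Insert the mean of $\int_0^TY^2dt$ from Lemma \ref{lem:mean} and use $m(\sigma^2\theta)-2\sigma_0^2m(\theta)=\theta_0^2m(\sigma^2/\theta)$. This leads to
\[
\delta^{-1}(\cI_\delta^P-\theta_0^{-1}C_{T,K})=\frac T2m(\sigma^2/\theta)+\frac1{\theta_0^2\delta}\int_0^T(Y^2-\E Y^2)\,dt+o_\PP(1).
\]
The first term equals $-\theta_0^{-2}C_{T,K}\mu_1^P$, and Lemma \ref{lem:fluct}(ii) gives the limit of the second.
\end{proof}

\subsection{Analytical results}\label{app:analysis}

\begin{lem}\label{lem:energy}
Uniformly in $z\in L^2(\Lambda)$:
\begin{enumerate}
\item $\int_0^T\norm{S^*(t)z}^2dt\lesssim\norm z_{-1}^2$,
\item $\int_0^T\norm{\nabla S^*(t)z}^2dt\lesssim\norm z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u(t)=S^*(t)z$ and let $L=-\dv(\theta\nabla\cdot)$ with domain $\cD$. On $L^2(\Lambda)$ the norm $\norm\cdot_{-1}$ is induced by the inner product $\ip{L^{-1}\cdot}{\cdot}$. Using $u'=-Lu-\dv(au)+bu$ and \eqref{eq:div}, we get for $t>0$
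\begin{align*}
\frac d{dt}\norm u_{-1}^2&=-2\norm u^2+2\ip{L^{-1}u}{bu-\dv(au)}\\
&\le-2\norm u^2+2C\norm u_{-1}\norm u\le-\norm u^2+C^2\norm u_{-1}^2.
\end{align*}
Multiplying by $e^{-C^2t}$ and integrating proves (i). Part (ii) follows in the same way from
\[
\frac d{dt}\norm u^2=-2\norm{\theta^{1/2}\nabla u}^2+2\ip{au}{\nabla u}+2\ip{bu}u\le-\norm{\theta^{1/2}\nabla u}^2+C'\norm u^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
We show that the heat flow, cut off near $\partial\Lambda$, almost solves the equation for $S^*$. Suppose first that $f=\dv F$, where the Fourier transform of $F$ is smooth with compact support in $\R^d\setminus\{0\}$. Then all Schwartz seminorms of $u(s)=u_f(s)$ decay exponentially in $s$. The function
\[
w(t)=\delta^{-1}U_\delta u(\delta^{-2}t)
\]
satisfies $w'=\theta_0\Delta w$ and $w(0)=\dv F_\delta$. Fix $\chi\in C_c^\infty(\Lambda)$ with $\chi=1$ near the origin and put $\phi(t)=\chi w(t)\in\cD$. Since $|1-\chi(x)|\lesssim|x|^2$,
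\begin{equation}\label{eq:cutoff}
\norm{w(t)-\phi(t)}\lesssim\norm{|x|^2w(t)}=\delta\norm{|x|^2u(\delta^{-2}t)}\lesssim\delta.
\end{equation}
From $\chi\Delta w=\Delta\phi-2\dv(w\nabla\chi)+w\Delta\chi$ we obtain the residual
\[
r:=A^*\phi-\phi'=\dv\big((\theta-\theta_0)\nabla\phi-a\phi+2\theta_0w\nabla\chi\big)+b\phi-\theta_0w\Delta\chi.
\]
By \eqref{eq:div} and $|\theta(x)-\theta_0|\lesssim|x|$,
\[
\int_0^T\norm{r(t)}_{-1}dt\lesssim\int_0^T\big(\norm{|x|\nabla w(t)}+\norm{w(t)}\big)dt
=\delta\int_0^\tau\big(\norm{|x|\nabla u(s)}+\norm{u(s)}\big)ds\lesssim\delta.
\]
Duhamel's formula reads $S^*(t)\phi(0)-\phi(t)=\int_0^tS^*(t-s)r(s)\,ds$. Minkowski's integral inequality and Lemma \ref{lem:energy}(i) therefore give
\[
\Big(\int_0^T\norm{S^*(t)\phi(0)-\phi(t)}^2dt\Big)^{1/2}
\le\int_0^T\Big(\int_s^T\norm{S^*(t-s)r(s)}^2dt\Big)^{1/2}ds\lesssim\delta.
\]
Together with \eqref{eq:cutoff} this shows
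\begin{equation}\label{eq:smoothcase}
\norm{G_\delta\phi(0)-u_f}_\cH^2=\int_0^T\norm{S^*(t)\phi(0)-w(t)}^2dt+\int_\tau^\infty\norm{u(s)}^2ds\to0.
\end{equation}

Now let $z^{(\delta)}$ have an arbitrary profile $f^\circ=\dv F^\circ$, and take $F$ as above. By \eqref{eq:div} and \eqref{eq:cutoff}, $\limsup\norm{z^{(\delta)}-\phi(0)}_{-1}\lesssim\norm{F^\circ-F}$. Lemma \ref{lem:energy}(i), \eqref{eq:plancherel} and \eqref{eq:smoothcase} thus imply
\[
\limsup_{\delta\to0}\norm{G_\delta z^{(\delta)}-u_{f^\circ}}_\cH\lesssim\norm{F^\circ-F},
\]
with a constant independent of $F$. The admissible fields $F$ are dense in $L^2(\R^d;\R^d)$, so the left-hand side is zero.
\end{proof}

\subsection{Asymptotic results for quadratic functionals}\label{app:quadratic}

For $g,h\in\cH$ and a cylindrical Brownian motion $W$ on $L^2(\R^d)$ put
\[
Y_g(t)=\int_0^t\ip{g(t-s)}{dW(s)},\qquad
\Phi_\tau(g,h)=\frac1\tau\int_0^\tau Y_g(t)Y_h(t)\,dt.
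\]
The law of $\Phi_\tau(g,h)$ does not depend on the choice of $W$.

\begin{lem}\label{lem:MA}
If $g_\tau\to g$ and $h_\tau\to h$ in $\cH$ as $\tau\to\infty$, then $\E|\Phi_\tau(g_\tau,h_\tau)-\ip gh_\cH|\to0$.
\end{lem}

\begin{proof}
The form $\Phi_\tau$ is bilinear, and It\^o's isometry gives $\E|\Phi_\tau(g,h)|\le\norm g_\cH\norm h_\cH$ for all $\tau$. By approximation it thus suffices to treat fixed kernels $g,h$ which vanish outside some interval $[0,R]$. In that case the variables $Y_g(t)Y_h(t)$ have bounded second moments, have mean $\ip gh_\cH$ for $t\ge R$, and are independent at time lags greater than $R$. Hence $\E\Phi_\tau(g,h)\to\ip gh_\cH$ and $\Var\Phi_\tau(g,h)=O(R/\tau)$.
\end{proof}

The last two lemmas are needed only for the proxy MLE. We grant Assumption \ref{ass:P} and write $Y(t)=\ip{\tilde X(t)}y$ with $y$ from \eqref{eq:y}. Let $V(s)=e^{\theta_0s\Delta}\tilde K$. Since $y$ has profile $\theta_0\Delta\tilde K$, Proposition \ref{prop:orbit} gives
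\begin{equation}\label{eq:Gy}
G_\delta y\to V'=\theta_0\Delta V\quad\text{in }\cH.
\end{equation}

\begin{lem}\label{lem:mean}
$\E\int_0^TY(t)^2dt=\theta_0C_{T,K}+\frac{\delta T}2m_{\tilde K}(\sigma^2\theta)+o(\delta)$.
\end{lem}

\begin{proof}
Let $v(t)=\delta S^*(t)\tilde K_\delta$, so that $v'(t)=A^*v(t)=S^*(t)y$. By It\^o's isometry the mean in question is $\int_0^T(T-t)\norm{\sigma v'(t)}^2dt$. For $t>0$ we have $v'(t)\in H_0^1(\Lambda)$, and integration by parts yields
\[
\norm{\sigma v'}^2=\ip{\sigma^2v'}{A^*v}=-\tfrac12\cE'-\ip{v'}{\gamma\cdot\nabla v},
\]
where
\[
\cE=\ip{\sigma^2\theta\nabla v}{\nabla v}-\ip{\sigma^2(b-\dv a)v}v,\qquad\gamma=\theta\nabla\sigma^2+\sigma^2a.
\]
As $v(0)\in\cD$, the energy $\cE$ is continuous on $[0,T]$. The mean therefore equals
\[
\frac T2\cE(0)-\frac12\int_0^T\cE(t)\,dt-D_\delta,\qquad
D_\delta=\int_0^T(T-t)\ip{v'}{\gamma\cdot\nabla v}\,dt.
\]
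The first term is $\frac T2\int(\sigma^2\theta)(\delta x)|\nabla\tilde K(x)|^2dx+O(\delta^2)$ and has the claimed expansion. The second is $O(\norm{v(0)}^2)=O(\delta^2)$ by Lemma \ref{lem:energy}(ii) and \eqref{eq:analytic}.

It remains to show $D_\delta=o(\delta)$. Put $V_\delta(s)=U_\delta^{-1}S^*(\delta^2s)\tilde K_\delta\one_{\{s\le\tau\}}$. Rescaling gives
\[
\delta^{-1}D_\delta=\int_0^\tau\ip{(T-\delta^2s)\gamma(\delta\cdot)(G_\delta y)(s)}{\nabla V_\delta(s)}\,ds.
\]
By \eqref{eq:Gy} the left factor converges strongly in $\cH^d$ to $T\gamma(0)\theta_0\Delta V$, because $\gamma$ is bounded and continuous at the origin. Also by \eqref{eq:Gy}, $V_\delta(s)=\tilde K+\int_0^s(G_\delta y)(s')ds'\to V(s)$ in $L^2(\R^d)$, locally uniformly in $s$. Since $\norm{\nabla V_\delta}_\cH^2=\int_0^T\norm{\nabla S^*(t)\tilde K_\delta}^2dt$ is bounded by Lemma \ref{lem:energy}(ii), the right factor converges weakly to $\nabla V$. Hence
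\[
\delta^{-1}D_\delta\to T\theta_0\int_0^\infty\ip{\Delta V(s)}{\gamma(0)\cdot\nabla V(s)}\,ds=0,
\]
using $\ip{\Delta V}{\partial_iV}=-\frac12\int\partial_i|\nabla V|^2dx=0$.
\end{proof}

\begin{lem}\label{lem:fluct}\mbox{}
\begin{enumerate}
\item $\Var(\int_0^ThY\,dt)\lesssim\delta^{3/2}\int_0^Th^2dt$, uniformly in $h\in L^2([0,T])$.
\item $\delta^{-1}\int_0^T(Y^2-\E Y^2)\,dt\xrightarrow{d}N(0,\theta_0C_{T,K}^2\Sigma^P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_\delta=B_\delta^*G_\delta y$. From \eqref{eq:analytic} and $\norm{A^*\tilde K_\delta}\lesssim\delta^{-2}$ we get
\[
\norm{g_\delta(s)}\lesssim\delta^2\norm{A^*S^*(\delta^2s)\tilde K_\delta}\lesssim(1+s)^{-1},\qquad s\le\tau.
\]
By \eqref{eq:MA} the covariance function $c_\delta$ of $Y$ satisfies, for $0\le t\le t+\delta^2r\le T$,
\begin{equation}\label{eq:cov}
c_\delta(t+\delta^2r,t)=\int_0^{t\delta^{-2}}\ip{g_\delta(r+s)}{g_\delta(s)}\,ds,\qquad
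|c_\delta(t+\delta^2r,t)|\lesssim(1+r)^{-3/4}.
\end{equation}
For the bound we used $(1+r+s)^{-1}\le(1+r)^{-3/4}(1+s)^{-1/4}$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the covariance operator of $Y$ on $L^2([0,T])$. Schur's test gives
\[
\lambda_1\le\sup_{t\le T}\int_0^T|c_\delta(t,t')|\,dt'\lesssim\delta^2\tau^{1/4}\lesssim\delta^{3/2},
\]
which is (i).

For (ii), the Karhunen--Lo\`eve expansion writes the variable in question as $\delta^{-1}\sum_j\lambda_j(\xi_j^2-1)$ with independent standard normal $\xi_j$. Its variance is
\[
2\delta^{-2}\sum_j\lambda_j^2=4\int_0^T\int_0^{(T-t)\delta^{-2}}c_\delta(t+\delta^2r,t)^2\,dr\,dt.
\]
By \eqref{eq:Gy} we have $g_\delta\to\sigma_0\theta_0\Delta V$ in $\cH$. So for fixed $0<t<T$ and $r\ge0$
\[
c_\delta(t+\delta^2r,t)\to\sigma_0^2\theta_0^2\int_0^\infty\ip{\Delta V(r+s)}{\Delta V(s)}\,ds
=\frac{\sigma_0^2\theta_0}2\norm{\nabla e^{(\theta_0r/2)\Delta}\tilde K}^2.
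\]
The bound in \eqref{eq:cov} is square integrable in $r$, and by dominated convergence the variance tends to
\[
T\sigma_0^4\theta_0\int_0^\infty\norm{\nabla e^{(s/2)\Delta}\tilde K}^4ds=\theta_0C_{T,K}^2\Sigma^P.
\]
Finally, $\delta^{-3}\sum_j\lambda_j^3\le\delta^{-1}\lambda_1\cdot\delta^{-2}\sum_j\lambda_j^2\lesssim\delta^{1/2}$, so Lyapunov's CLT applies.
\end{proof}

\end{document}
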